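# A short proof of Pagès' stationarity theorems for Volterra equations with affine drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagès showed that a stochastic Volterra equation with affine drift and non-constant kernel has no non-degenerate stationary regime. He also showed that a deterministic "stabilizer" produces a fake stationary regime with weakly stationary long-run limits, notably in the quadratic rough Heston model. We give short proofs of all three theorems of his paper, under the same or weaker hypotheses. The stabilizer comes from a triangular linear system whose solution is positive by a one-line induction. Confluence, constancy of the variance and the moment bounds all come from one geometric series.

## 1. Setting and results

Fix $\lambda>0$, $m\in\mathbb R$, an $L$-Lipschitz function $\sigma$ and a bounded Borel function $\varsigma$. Let $W$ be an $(\mathcal F_t)$-Brownian motion and let $X_0\in L^2(\mathcal F_0)$. Consider

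$$X_t=X_0+\lambda\int_0^tK(t-s)(m-X_s)\,ds+\int_0^tK(t-s)\varsigma(s)\sigma(X_s)\,dW_s.\tag{1}$$

In the notation of Pagès [P], $m=\mu_0/\lambda$. Functions on $\mathbb R_+$ are extended by zero to $\mathbb R$, and $*$ denotes convolution. We use the following standing assumptions of [P].

* **(K1)** The kernel $K\ge0$ has a finite Laplace transform on $(0,\infty)$ and lies in $L^{2+\varepsilon}_{\rm loc}$ for some $\varepsilon>0$. For each $\tau>0$ there is $\theta>0$ with $\int_0^\tau|K((s+h)\wedge\tau)-K(s)|^2ds=O(h^\theta)$.
* **(K2)** For every $\mu>0$, the solution $f_\mu$ of $f_\mu+\mu K*f_\mu=\mu K$ is a strictly positive probability density on $(0,\infty)$.

Under (K1), equation (1) has a unique continuous adapted solution, and $\|X_t\|_p$ is locally bounded in $t$ when $X_0\in L^p$ [JP, Theorem 1.1]. As in [P], we take this as given.

Put $f=f_\lambda$ and $R(t)=\int_t^\infty f$. Then

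$$f+\lambda K*f=\lambda K,\qquad R+\lambda K*R=1.\tag{2}$$

The second identity is the integral of the first. A *stabilizer* is a function $\varsigma=\lambda\sqrt{cg}$, where $c>0$ and $g\ge0$ is a bounded Borel solution of

$$f^2*g=1-R^2.\tag{S}$$

By injectivity of the Laplace transform, (S) has at most one bounded solution up to null sets.

A solution $X$ is *fake stationary* (of type I) if $\mathbb EX_t$, $\operatorname{Var}X_t$ and $\mathbb E\sigma^2(X_t)$ are constant. The *quadratic model* is

$$\sigma(x)=\sqrt{\kappa_0+\kappa_1(x-m)+\kappa_2(x-m)^2},\qquad\kappa_0,\kappa_2\ge0,\quad\kappa_1^2\le4\kappa_0\kappa_2.$$

This $\sigma$ is the Euclidean norm of an affine map $\mathbb R\to\mathbb R^2$, so we can take $L^2=\kappa_2$. When $f\in L^2$, we write

$$C_f(h)=\|f\|_2^{-2}\int_0^\infty f(s)f(s+h)\,ds.$$

**Theorem A (no true stationarity).** *Let $\varsigma=1$. Suppose $\mathbb EX_t=m$, $\operatorname{Var}X_t=v$ and $\mathbb E\sigma^2(X_t)=\bar\sigma^2$ for all $t$. If $\bar\sigma^2>0$, then $K=2\lambda v/\bar\sigma^2$ a.e. If $\bar\sigma^2=0$, then $X\equiv m$ and $\sigma(m)=0$.*

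**Theorem B (long-run behaviour).** *Let $f\in L^2$, let $\varsigma=\lambda\sqrt{cg}$ be a stabilizer, and let $cL^2<1$.*

*(a) There is a nonincreasing $\varphi:\mathbb R_+\to[0,1]$ tending to $0$ such that any two solutions satisfy*
$$\mathbb E|X_t-X'_t|^2\le\varphi(t)\,\mathbb E|X_0-X'_0|^2.$$

*(b) In the quadratic model, if $\mathbb EX_0=m$ and $\operatorname{Var}X_0=c\kappa_0/(1-c\kappa_2)$, then $X$ is fake stationary.*

*(c) If $X$ has constant mean $m$ and constant variance $v$, then $\operatorname{Cov}(X_t,X_{t+h})\to vC_f(h)$ as $t\to\infty$, for each $h\ge0$.*

*Suppose moreover that, for some $\gamma\in(0,\frac12]$ and $p>1/\gamma$,*

$$\|f(\cdot+h)-f\|_{L^2(\mathbb R)}=O(h^\gamma)\ \ (h\downarrow0),\qquad(p-1)cL^2<1.\tag{H}$$

*Then the following hold for every $X_0\in L^2$.*

*(d) The processes $X_{t+\cdot}$, $t\ge0$, are tight in $C(\mathbb R_+)$, and $(X_t^2)_{t\ge0}$ is uniformly integrable. Convergence in law along a sequence $t_n\to\infty$, and the limit, do not depend on $X_0$. Under any limit law, paths are locally Hölder of every order below $\gamma-1/p$.*

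*(e) In the situation of (c), every limit law has mean $m$ and covariance $vC_f(|t-s|)$. If $\sigma$ is constant, $X_{t+\cdot}$ converges in law to the stationary Gaussian process with mean $m$ and covariance $c\sigma^2C_f$.*

By (a), the squared $\mathcal W_2$ distance between corresponding $N$-dimensional marginals of $X_{t+\cdot}$ and $X'_{t+\cdot}$ is at most $N\varphi(t)\mathbb E|X_0-X_0'|^2$. This is the Wasserstein confluence of [P], whose display omits the necessary factor depending on $N$ and the initial values.

**Theorem C (rough kernels).** *Let $K(t)=b\,t^{\alpha-1}/\Gamma(\alpha)$ with $b>0$ and $\frac12<\alpha<1$. Then (K1) and (K2) hold, and $f\in L^2$. Equation (S) has a continuous nondecreasing solution, positive on $(0,\infty)$, with $g(0)=0$ and $g(\infty)=\|f\|_2^{-2}$. All of Theorem B applies, with $\gamma=\alpha-\frac12$, as soon as*

$$cL^2<\frac{2\alpha-1}{3-2\alpha}.\tag{3}$$

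*In particular, consider the stabilized quadratic model under (3), with $\mathbb EX_0=m$ and $\operatorname{Var}X_0=v=c\kappa_0/(1-c\kappa_2)$. Then:*

1. *$X$ is fake stationary.*
2. *The shifts $X_{t+\cdot}$ are tight, and all their limits are weakly stationary with covariance $vC_f$.*
3. *$\|X_t-X'_t\|_2\to0$ for every solution with $X'_0\in L^2$.*

## 2. Previous work and what is new

Theorems A, B and C contain Theorems 2.2, 4.4 and 5.2 of [P], respectively. The last is the culminating result there, and it requires the existence of the stabilizer.

Gnabeyeu and Pagès [GP1, GP2] extended the theory to time-dependent mean reversion, gamma kernels and $\alpha>1$. Gnabeyeu, Pagès and Rosenbaum [GPR] treated affine $\sigma^2$. To my knowledge, the existing constructions of the rough stabilizer all use the fractional power series of [P], and no shorter proof of the three theorems has appeared.

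The resolvent formula (4) below, equation (S) and the use of Kolmogorov's criterion come from [P]. The simplifications are as follows.

| Step | In [P] | Here |
|---|---|---|
| Existence, positivity and limit of the stabilizer | Series ansatz, recursion, an appendix of Gamma and Beta estimates, zeros of analytic functions, concavity | One induction and Helly's theorem (Lemma 1) |
| Constant variance, moments, confluence | Separate first-exit arguments, a monotone iteration, Dini's lemma | One geometric series (Lemma 2) |
| $L^p$ estimate | Carlen–Krée bound on the BDG constant | Itô's formula (Lemma 3) |
| Regularity of $f$ | Double spectral integrals | Monotonicity of $f$ |
| Theorem A | An ODE and Laplace inversion | Substitution in (2) |

**The hypotheses are weaker.** Theorem 4.4 of [P] assumes $f\in L^{2\beta}$ with $\beta>1$, and $\int_0^\infty(f(s+h)-f(s))^2ds\le Ch^{2\vartheta}$. Hölder's inequality then gives $f\in L^2$ and $\int_0^hf^2=O(h^{1-1/\beta})$. So the first part of (H) holds with $\gamma=\vartheta\wedge\frac{\beta-1}{2\beta}$, which is always less than $\frac12$. That theorem also assumes $X_0\in L^p$ and $4p\,cL^2<1$ for some $p>1/\gamma$. We need only $X_0\in L^2$ and $(p-1)cL^2<1$.

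Theorem 5.2 of [P] assumes $c\kappa_2<(2\alpha-1)/4$, which implies (3). The better constant also repairs a slip in its proof. The supremum of the available exponents $\gamma$ is $\alpha-\frac12$ rather than $2\alpha-1$, so that proof reaches only $c\kappa_2<(2\alpha-1)/8$.

**Tools.** No result of [P] is used. Besides well-posedness and textbook analysis, we use the classical formula (8) for the Mittag-Leffler function, as [P] does. For general kernels, Wiener's Tauberian theorem replaces the Hardy–Littlewood theorem used in [P]. Theorems A and C need no Tauberian theorem.

The series expansion and the concavity of $g$ are intermediate claims in [P] and are not part of the three theorems. We use neither. Section 7 recovers the series; we make no claim about concavity.

## 3. The stabilizer

The induction below is the classical sign argument for quotients of power series, due to Kaluza [Ka] and Jurkat [Ju]. See Gripenberg [Gr] for related results on Volterra equations of the first kind. It applies to (S) because log-convexity of $f$ supplies both of its hypotheses.

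**Lemma 1.** *Let $f\in L^2$ be a positive log-convex probability density on $(0,\infty)$. Then (S) has a nondecreasing solution $g\ge0$, positive on $(0,\infty)$, with $g(\infty)=\|f\|_2^{-2}$. If $f(0+)=\infty$, then $g$ is continuous and $g(0)=0$.*

*Proof.* Fix $\delta>0$. For $n\ge0$, put

$$k_n=\int_{n\delta}^{(n+1)\delta}f^2,\qquad q_n=\int_{n\delta}^{(n+1)\delta}2Rf,\qquad r_n=\frac{k_{n+1}}{k_n}.$$

Log-convexity has two consequences.

* We have $f(s+\delta)^2\le f(s)f(s+2\delta)$, so $k_{n+1}^2\le k_nk_{n+2}$ by Cauchy–Schwarz. Thus $r_n$ is nondecreasing.
* The ratio $R(t)/f(t)=\int_0^\infty f(t+s)/f(t)\,ds$ is nondecreasing in $t$. Since $q_n/k_n$ is a weighted average of $2R/f$ over the $n$-th interval, it is nondecreasing too. That is, $q_{n+1}\ge r_nq_n$.

Define $u_0,u_1,\dots$ by the triangular system $\sum_{j\le n}k_{n-j}u_j=q_n$. Then $u_0>0$. Subtracting $r_n$ times equation $n$ from equation $n+1$ gives

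$$k_0u_{n+1}=(q_{n+1}-r_nq_n)+\sum_{j\le n}(r_n-r_{n-j})k_{n-j}u_j.$$

By induction, every $u_n$ is nonnegative.

So the step function $g_\delta=\sum_ju_j\mathbf 1_{[j\delta,\infty)}$ is nonnegative and nondecreasing, and so is $f^2*g_\delta$. The increment of $f^2*g_\delta$ over the $n$-th interval is $\sum_{j\le n}k_{n-j}u_j=q_n$, which is also the increment of $1-R^2$. Hence

$$f^2*g_\delta=1-R^2\quad\text{on }\delta\mathbb N.$$

Letting $t\to\infty$ along the grid gives $g_\delta(\infty)=\|f\|_2^{-2}$, by monotone convergence. Letting $\delta\to0$ gives $f^2*g_\delta\to1-R^2$ everywhere, by monotonicity and the continuity of $R$.

By Helly's selection theorem, $g_\delta$ converges pointwise along some sequence $\delta\to0$ to a bounded nondecreasing $g\ge0$. Dominated convergence gives (S). In turn, (S) forces $g(\infty)=\|f\|_2^{-2}$, and it forces $g>0$ on $(0,\infty)$ because $R<1$ there.

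Finally, let $g$ have a jump of size $J$ at $t\ge0$, where $g(0-)=0$. The function $f$ is nonincreasing, being convex and integrable. So (S) gives

$$J\int_0^\varepsilon f^2\le R(t)^2-R(t+\varepsilon)^2\le2\int_0^\varepsilon f\le\frac2{f(\varepsilon)}\int_0^\varepsilon f^2.$$

If $f(0+)=\infty$, it follows that $J=0$. ∎

## 4. The resolvent formula and Theorem A

Write (1) as

$$(X-m)+\lambda K*(X-m)=(X_0-m)+K*(\varsigma\sigma(X)\,dW).$$

Subtract from this equation its convolution with $f$, and use (2). The stochastic Fubini theorem applies because $f\in L^1$, $K\in L^2_{\rm loc}$ and $\|X_t\|_2$ is locally bounded. We obtain

$$X_t-m=R(t)(X_0-m)+\frac1\lambda\int_0^tf(t-s)\varsigma(s)\sigma(X_s)\,dW_s.\tag{4}$$

*Proof of Theorem A.* Itô's isometry gives $v=vR(t)^2+\bar\sigma^2\lambda^{-2}\int_0^tf^2$. Differentiate and divide by $f>0$ to get $\bar\sigma^2f=2\lambda^2vR$ a.e. Now apply $u\mapsto u+\lambda K*u$ to both sides. By (2),

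$$\bar\sigma^2K=2\lambda v\quad\text{a.e.}$$

This is the claim if $\bar\sigma^2>0$. If $\bar\sigma^2=0$, then $v=0$, so $X\equiv m$ and $\sigma(m)^2=\bar\sigma^2=0$. ∎

## 5. Proof of Theorem B

Let $Tu=f^2*(gu)$. This is a positive linear operator, and (S) says that

$$T1=1-R^2\le1.$$

**Lemma 2.** *Let $0\le\rho<1$. Let $a,u\ge0$ be Borel functions, with $a$ bounded and $u$ locally bounded. If $u\le a+\rho Tu$, then $u\le\sum_{n\ge0}\rho^nT^na$. This sum is bounded, and it tends to $0$ at infinity if $a$ does.*

*Proof.* Iterate the inequality. The remainder satisfies $\rho^nT^nu(t)\le\rho^n\sup_{[0,t]}u\to0$, and the series converges uniformly. If $a\to0$, then $Ta(t)=\int_0^tf^2(s)(ga)(t-s)\,ds\to0$ by dominated convergence. By induction, so does each $T^na$. ∎

The next inequality goes back to Zakai [Z].

**Lemma 3.** *Let $p\ge2$, let $\xi$ be bounded and $\mathcal F_0$-measurable, and let $H$ be progressive with $\int_0^t\|H_s\|_p^2ds<\infty$. Then $M=\xi+\int_0^\cdot H\,dW$ satisfies*

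$$\|M_t\|_p^2\le\|\xi\|_p^2+(p-1)\int_0^t\|H_s\|_p^2\,ds.$$

*Proof.* By stopping and Fatou's lemma, we may assume that $M$ is bounded. Let $y(s)=\mathbb E|M_s|^p$. Itô's formula and Hölder's inequality give

$$y'=\tfrac{p(p-1)}2\,\mathbb E\big[|M|^{p-2}H^2\big]\le\tfrac{p(p-1)}2\,y^{1-2/p}\|H\|_p^2\quad\text{a.e.}$$

Hence $((y+\varepsilon)^{2/p})'\le(p-1)\|H\|_p^2$. Integrate and let $\varepsilon\to0$. ∎

**(a)** Let $u(t)=\mathbb E|X_t-X'_t|^2$ and $\rho=cL^2$. By (4) and Itô's isometry, $u\le u(0)R^2+\rho Tu$. Lemma 2 gives $u\le u(0)\varphi_0$, where $\varphi_0=\sum_n\rho^nT^n(R^2)$ tends to $0$. Since $R^2=1-T1$, we also have $\varphi_0\le\sum_n(T^n1-T^{n+1}1)\le1$. Take $\varphi(t)=\sup_{s\ge t}\varphi_0(s)$.

**(b)** Put $v=\operatorname{Var}X_0$. By (4), $\mathbb EX_t=m$, and $V(t)=\operatorname{Var}X_t$ solves

$$V=vR^2+cT(\kappa_0+\kappa_2V).$$

The constant $v$ solves the same equation, because $c(\kappa_0+\kappa_2v)=v$. So $|V-v|\le c\kappa_2T|V-v|$, and Lemma 2 with $a=0$ gives $V=v$. Then $\mathbb E\sigma^2(X_t)=\kappa_0+\kappa_2v$ is constant too.

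**(c)** Put $G(s)=cg(s)\,\mathbb E\sigma^2(X_s)$, a bounded function, and $\psi_h(s)=f(s)f(s+h)$. By (4),

$$\operatorname{Cov}(X_t,X_{t+h})=vR(t)R(t+h)+(\psi_h*G)(t).$$

For $h=0$ this reads $f^2*G=v(1-R^2)=f^2*(vg)$. Taking Laplace transforms, $G=vg$ a.e. It remains to show that

$$(\psi*g)(t)\longrightarrow\|f\|_2^{-2}\int\psi\qquad\text{for every }\psi\in L^1(\mathbb R_+).\tag{5}$$

If $g$ has a limit at infinity, the limit is $\|f\|_2^{-2}$ by (S), and (5) follows by dominated convergence. This covers the stabilizers of Lemma 1, and hence Theorem C.

*General $g$.* We use Wiener's theorem [Ru, Theorem 9.7]. It states that if $k\in L^1(\mathbb R)$ has a nowhere vanishing Fourier transform, $\phi$ is bounded, and $k*\phi\to0$ at $\pm\infty$, then $\psi*\phi\to0$ for all $\psi\in L^1$. Taking $k=f^2$ and $\phi=(g-\|f\|_2^{-2})\mathbf 1_{\mathbb R_+}$ yields (5), once we check that the Fourier transform of $f^2$ has no zero.

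Let hats denote Laplace transforms on $\operatorname{Re}z>0$. By (K2), $|\mu\hat K/(1+\mu\hat K)|=|\hat f_\mu|\le1$, so $1+2\mu\operatorname{Re}\hat K\ge0$ for every $\mu>0$. Thus $\operatorname{Re}\hat K\ge0$, and

$$\operatorname{Re}\hat f-|\hat f|^2=\frac{\lambda\operatorname{Re}\hat K}{|1+\lambda\hat K|^2}\ge0.$$

The continuous function $F(\eta)=\operatorname{Re}\hat f(i\eta)$ therefore satisfies $F(\eta)\ge|\hat f(i\eta)|^2$ and $F(0)=1$. It vanishes on no interval, since otherwise $\hat f\equiv0$ by Schwarz reflection. As $2F$ is the Fourier transform of $f(|t|)$, Plancherel's theorem gives

$$\int_0^\infty f(t)^2\cos(\xi t)\,dt=\frac1\pi\int_{\mathbb R}F(\eta)F(\xi-\eta)\,d\eta>0\qquad(\xi\in\mathbb R).$$

This proves (5).

**(d)** First let $X_0$ be bounded, and put $u(t)=\|X_t-m\|_p^2$. Choose $L_1>L$ with $\rho=(p-1)cL_1^2<1$. Then

$$\|\sigma(X_s)\|_p^2\le\big(|\sigma(m)|+L\sqrt{u(s)}\big)^2\le C+L_1^2u(s).$$

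Lemma 3 applied to (4) gives $u\le C'+\rho Tu$. By Lemma 2,

$$\sup_t\|X_t\|_p<\infty.\tag{6}$$

Next, by (4),

$$X_{t+h}-X_t=-(X_0-m)\int_t^{t+h}f+\int_0^{t+h}\big(f(t+h-s)-f(t-s)\big)\sqrt{cg(s)}\,\sigma(X_s)\,dW_s.$$

We have $\int_t^{t+h}f\le\sqrt h\,\|f\|_2$. So Lemma 3, (6) and (H) give

$$\sup_t\|X_{t+h}-X_t\|_p\le C''h^\gamma\qquad(0<h\le1).\tag{7}$$

Since $p\gamma>1$, Kolmogorov's tightness criterion applies. Limit laws inherit (7) by Fatou's lemma, so Kolmogorov's continuity theorem gives the stated Hölder regularity.

Now let $X_0\in L^2$, and let $X^n$ be the solution started from $X_0\mathbf 1_{\{|X_0|\le n\}}$. By uniqueness, $X=X^n$ on the $\mathcal F_0$-event $\{|X_0|\le n\}$, whose probability tends to $1$. Hence the shifts of $X$ are tight. By (a), $\sup_t\|X_t-X^n_t\|_2\to0$. Each $X^n$ satisfies (6) with $p>2$, so $(X_t^2)$ is uniformly integrable.

Finally, by (a), the shifts of any two solutions have the same finite-dimensional limits along any $t_n\to\infty$. By tightness, they have the same limit laws. In particular, the Hölder regularity holds for every $X_0$.

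**(e)** By uniform integrability, means and covariances pass to the limit, so (c) gives the first claim. If $\sigma$ is constant, (d) allows us to take $X_0\sim\mathcal N(m,c\sigma^2)$. Then $X$ is Gaussian by (4), and fake stationary by (b). All limit laws are Gaussian with mean $m$ and covariance $c\sigma^2C_f$, so they coincide. ∎

## 6. Proof of Theorem C

For any nonincreasing $k\ge0$ on $(0,\infty)$ and $s,h>0$, we have $(k(s)-k(s+h))^2\le k(s)^2-k(s+h)^2$. Integrating gives

$$\|k(\cdot+h)-k\|_{L^2(\mathbb R)}^2\le2\int_0^hk^2.\tag{$*$}$$

With $k=K$ this proves the regularity condition in (K1). The rest of (K1) is clear.

Iterating (2) gives $R(t)=E_\alpha(-\lambda bt^\alpha)$, where $E_\alpha(z)=\sum_nz^n/\Gamma(\alpha n+1)$. For $0<\alpha<1$ one has the classical formula [GM]

$$E_\alpha(-t^\alpha)=\frac{\sin\pi\alpha}\pi\int_0^\infty e^{-tx}\,\frac{x^{\alpha-1}\,dx}{x^{2\alpha}+2x^\alpha\cos\pi\alpha+1}.\tag{8}$$

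Hence $f(t)=\int xe^{-tx}\nu(dx)$ for a probability measure $\nu$ on $(0,\infty)$ with infinite mean. So $f$ is a positive decreasing probability density with $f(0+)=\infty$, and it is log-convex by Hölder's inequality. As $\lambda$ is arbitrary, (K2) holds.

By (2), $f\le\lambda K$, so $\int_0^hf^2=O(h^{2\alpha-1})$. Since $f$ is decreasing and integrable, it follows that $f\in L^2$. Lemma 1 now provides $g$ with all the stated properties.

By ($*$) with $k=f$, the first part of (H) holds with $\gamma=\alpha-\frac12$. Condition (3) says that $(1/\gamma-1)cL^2<1$. So the second part of (H) holds for $p$ slightly larger than $1/\gamma$, and in particular $cL^2<1$. Theorem B applies, and statements 1, 2 and 3 are its parts (b), (d)–(e) and (a). ∎

## 7. Two complements

Neither result is needed above.

The first settles, for rough kernels, the uniqueness of the limit law, which is left open in the remarks after Theorem 4.4 of [P]. Strictly stationary limits for affine $\sigma^2$ were obtained in [GPR]. Contraction arguments for limit laws of time-homogeneous Volterra equations appear in [BBF].

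**Proposition 4.** *In Theorem B, assume (H) and that $g$ has a limit $g_\infty$, as it does in Theorem C. Then $X_{t+\cdot}$ converges in law to a strictly stationary process whose law does not depend on $X_0$.*

*Proof.* Extend $W$ to negative times by an independent Brownian motion, and consider

$$Y_t=m+\sqrt{cg_\infty}\int_{-\infty}^tf(t-s)\sigma(Y_s)\,dW_s,\qquad t\in\mathbb R.$$

Since $g_\infty\|f\|_2^2=1$, the right side is a contraction of ratio $\sqrt cL$ on adapted, $L^2$-continuous processes with finite norm $\sup_t\|Y_t\|_2$. The Picard iterates started from $m$ commute with time shifts of the increments of $W$. So the fixed point $Y$ is strictly stationary. By (4),

$$X_t-Y_t=e_t+\int_0^tf(t-s)\sqrt{cg(s)}\,\big(\sigma(X_s)-\sigma(Y_s)\big)\,dW_s,$$

where, with $g=0$ on $(-\infty,0)$,

$$e_t=R(t)(X_0-m)+\sqrt c\int_{-\infty}^tf(t-s)\big(\sqrt{g(s)}-\sqrt{g_\infty}\big)\sigma(Y_s)\,dW_s.$$

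The function $\mathbb Ee_t^2$ is bounded, and it tends to $0$ by dominated convergence. For every $\varepsilon>0$, the function $u(t)=\mathbb E|X_t-Y_t|^2$ satisfies

$$u\le(1+1/\varepsilon)\,\mathbb Ee^2+(1+\varepsilon)cL^2\,Tu.$$

For small $\varepsilon$, Lemma 2 gives $u\to0$. So the finite-dimensional laws of $X_{t+\cdot}$ converge to those of $Y$, and tightness finishes the proof. ∎

The second recovers the expansion obtained in [P, §5.1 and Appendix A].

**Proposition 5.** *In Theorem C, $g(t)=t^{1-\alpha}\Phi(t^\alpha)$ for an entire function $\Phi$.*

*Proof.* Let $\ell(t)=t^{1-2\alpha}$. Both $R$ and $t^{1-\alpha}f$ are entire functions of $t^\alpha$. The substitution $s=tx$ shows that the same is true of $A=\ell*f^2$ and of $t^{\alpha-1}(\ell*(Rf))$, and that $A(0)>0$.

Convolving (S) with $\ell$ and differentiating gives $A(0)g+A'*g=2\ell*(Rf)$. This is an equation of the second kind,

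$$g=t^{1-\alpha}B(t^\alpha)+\big(t^{\alpha-1}Q(t^\alpha)\big)*g,\qquad B,Q\text{ entire}.$$

Its Neumann series is $t^{1-\alpha}\sum_nB_n(t^\alpha)$, where $B_0=B$ and

$$B_{n+1}(z)=z\int_0^1(1-x)^{\alpha-1}x^{1-\alpha}\,Q\big(z(1-x)^\alpha\big)\,B_n(zx^\alpha)\,dx.$$

On a disc centred at $0$ where $|B|,|Q|\le M$, induction gives

$$|B_n(z)|\le M^{n+1}|z|^n\prod_{j<n}\int_0^1(1-x)^{\alpha-1}x^{1-\alpha+j\alpha}\,dx.$$

The factors tend to $0$ as $j\to\infty$. So $\Phi=\sum_nB_n$ converges uniformly on every disc. ∎
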